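\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Short proofs for capillary interfaces in a random two-dimensional porous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the model of Calle, Cuesta and Vel\'azquez for a liquid at rest among randomly placed circular grains, and give short, self-contained proofs of its two principal results. When capillarity dominates, any admissible curve is approximated by an equilibrium interface with probability close to one. We obtain this from one count of lattice walks and one application of Brouwer's theorem. When gravity dominates, all interfaces are nearly horizontal with probability close to one. We obtain this from a first moment bound, which also covers exponentially larger containers. An example shows that, if the first result is to hold for a whole interval of contact angles, the lower end of the interval originally stated has to be corrected.
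\end{abstract}

\section{Introduction}

This paper concerns the equilibrium shapes of the boundary between a liquid and air in a square container holding many small circular grains. The boundary is made of arcs that obey the capillary equation and meet the solid at Young's angle (see \cite{Finn}). The grains can hold these arcs in many positions, and the question is which macroscopic shapes result.

Calle, Cuesta and Vel\'azquez \cite{CCV} answered this for uniformly distributed grains. If gravity dominates, interfaces stay near a horizontal line \cite[Theorem 3.10]{CCV}. If capillarity dominates, they can follow an essentially arbitrary curve \cite[Theorem 3.12]{CCV}. (We use the numbering of the arXiv version.) Their proof of the first statement rests on a classification of the solutions of the capillary equation and on a length estimate for zigzag interfaces. For the second, they cover the curve by large squares, cross each square by means of planar percolation duality, and study when neighbouring arcs intersect.

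Our aim is to prove both statements without these tools. In the gravitational case we look only at the part of an interface that is far from the horizontal line. There all arcs are short, so the interface forces an unlikely cluster of grains. In the capillary case we select the grains in coordinates that follow the given curve. The selected grains are then locally almost aligned, which rules out intersections. A single fixed point produces all the arcs, the contact angles at the walls, and the pressure that matches the enclosed volume.

Several ideas come from earlier work. The shortness of distant arcs and the use of empty boxes as closed sites are from \cite{CCV}. Counting paths of nearby points is standard in continuum percolation \cite{MR}. The walks in Lemma~\ref{lem:perc} are those of Lipschitz percolation, due to Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS} (see also \cite{GH}). Lipschitz percolation was used to select pinning obstacles in \cite{DDS} and \cite{CDO}, where the object constructed is a supersolution rather than an exact equilibrium. We prove everything we need from these sources.

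\subsection{The mathematical model and main results}

We write points as $x=x_1+ix_2$. The container is $[0,L]^2$. The grains are closed discs of radius $R\in(0,1/2)$, whose $\nu L^2$ centres are independent and uniform in the container. We denote their law by $\mu_\nu$.

An \emph{elemental component} is a simple arc whose arc-length parametrisation solves
\begin{equation}\label{ode}
x'=e^{i\beta},\qquad \beta'=B\,(x_2-\lambda).
\end{equation}
Here $B$ is the Bond number and $\lambda$ is the reference height. Let $\mathbf t=e^{i\beta}$, and let $\mathbf N$ be the unit normal pointing out of the solid (a grain or a wall). Young's condition with contact angle $\alpha\in[-\pi/2,\pi/2]$ is
\begin{equation}\label{young}
\mathbf t=e^{i\alpha}\mathbf N\ \mbox{ at the initial point},\qquad
\mathbf t=-e^{-i\alpha}\mathbf N\ \mbox{ at the final point}.
\end{equation}
Thus $\alpha=0$ means perpendicular contact.\footnote{This is the convention used in the proof of \cite[Lemma 3.16]{CCV}. The formula in Section 1.1 of that paper has the opposite sign of $\alpha$ at the final point. Our two theorems hold for either sign with the same proofs, after changing that sign wherever a final point occurs.}

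\begin{defin}
An \emph{interface} is a simple curve $\Gamma$ in the container, running from the left wall to the right wall, that is made of elemental components $\gamma_0,\dots,\gamma_n$ satisfying \eqref{young}. For $1\le j\le n$, the end of $\gamma_{j-1}$ and the start of $\gamma_j$ lie on the same grain, and we join them by a chord. The reference height is $\lambda=v_1L$, where
\[
v_1L^2=A(\Gamma):=\int_\Gamma x_2\,dx_1
\]
is the area under $\Gamma$, grains included.
\end{defin}

As in the analysis of \cite{CCV}, grains may overlap, and no condition is placed on the grains at which no component ends. The results are as follows.

\begin{enumerate}
\item {\bf The regimes with $B\to\infty$ and $R\to0$ (Section~\ref{sec:gravity}, Theorem~\ref{thm:gravity}).} Let $w=\max\{B^{-1/2},R\}$. In the range of \cite[Theorem 3.10]{CCV}, namely $L\ll w^{-1}\log(1/w)$, every interface lies within $59w$ of the line $x_2=\lambda$ with probability tending to one. The conclusion of that theorem remains true as long as $\log L\ll w^{-1}\log(1/w)$. The smaller containers of \cite[Theorems 3.3 and 3.5]{CCV} are included, but we do not revisit the finer assertions made for them, such as the Poisson bound.

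\item {\bf The regime $L=a/B$ with $B\to0$ (Section~\ref{sec:capillarity}, Theorem~\ref{thm:main}).} For large $\nu$, any compatible curve is approximated by an interface with probability tending to one. This holds for all contact angles $|\alpha|\le\alpha_{\max}(R)$ at once, where $\alpha_{\max}(R)\to\pi/2$ as $R\to0$. Remark~\ref{rem:angle} compares this with the range of angles in \cite[Theorem 3.12]{CCV}.
\end{enumerate}

Section~\ref{sec:prelim} contains one deterministic lemma for each case, and Section~\ref{sec:prob} contains the theorems and their proofs. Appendix~\ref{app}, which the proofs do not use, deals with nearly tangential contact.

\section{Preliminary Analysis: Short Components and Gluing}\label{sec:prelim}

We begin with the only fact about \eqref{ode} that is needed when gravity dominates.

\begin{lem}[Distant components are short]\label{lem:short}
Let $w\ge B^{-1/2}$. An elemental component containing a point with $|x_2-\lambda|\ge3w$ does not meet the line $x_2=\lambda$, and its length is at most $4\pi w$.
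\end{lem}

\begin{proof}
Put $y=x_2-\lambda$. By \eqref{ode}, $By^2/2+\cos\beta$ is constant, so $y^2$ varies by at most $4/B\le4w^2$. Hence $|y|>w$ on the whole component, and by reflection we may take $y>w$. Then $\beta'>Bw\ge1/w$.

If the length exceeds $4\pi w$, some subarc is parametrised by $\beta\in[0,2\pi]$, up to a multiple of $2\pi$. On it, $y(\beta)$ increases on $[0,\pi]$ and $y(2\pi-\beta)=y(\beta)$. Moreover,
\[
g(\beta):=x_1(2\pi-\beta)-x_1(\beta)=\frac2B\int_\beta^\pi\frac{\cos b}{y(b)}\,db .
\]
Clearly $g(\pi/2)<0$. Pairing $b$ with $\pi-b$ shows that $g(0)>0$. A zero of $g$ in $(0,\pi/2)$ is a double point of the component, which is a contradiction.
\end{proof}

In the rest of this section $B=a/L$, with $a>0$ fixed. We fix $\alpha_0\in(0,\pi/2)$ such that
\begin{equation}\label{hyp}
2\cdot10^4\,R\,\alpha_0\le\cos^2\alpha_0 ,
\end{equation}
and we set
\[
\delta=\cos\alpha_0,\qquad \sigma=\delta/100,\qquad D=\sigma+2R .
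\]
Our components will have length about $\sigma$, and consecutive centres will be about $D$ apart. For $|\alpha|\le\alpha_0$ we have
\begin{equation}\label{small}
2R|\alpha|\le\sigma^2,\qquad R\cos\alpha\ge R-\sigma^2/2,\qquad \alpha_0+11\sigma<\pi/2 .
\end{equation}

\begin{defin}[Guide]
A \emph{guide} for the angle $\alpha$ is a smooth, regular, simple curve $\Lambda_*$ that joins the open left side of the unit square to the open right side, lies otherwise in the interior, and has two further properties:
\begin{enumerate}
\item $a|x_2-V_*|<1/2$ on $\Lambda_*$, where $V_*=A(\Lambda_*)$;
\item its initial and final unit tangents are within $\sigma^2$ of $e^{i\alpha}$ and $e^{-i\alpha}$, respectively.
\end{enumerate}
\end{defin}

Given a guide, let $c:[0,\ell]\to\mathbb C$ parametrise $L\Lambda_*$ by arc length, and let $\tau=c'$, so that $\tau'=O(1/L)$. Take equally spaced parameters
\[
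\sigma+R=t_1<\dots<t_n=\ell-\sigma-R,\qquad t_{j+1}-t_j=D+O(1/L).
\]
Put $t_0=0$ and $\tau_j=\tau(t_j)$. Asymptotic notation refers to $L\to\infty$, with constants that depend only on $\Lambda_*$, $a$, $R$ and $\alpha_0$. In particular $n=O(L)$.

\begin{defin}[Chain]
Centres $\xi_1,\dots,\xi_n$ form a \emph{chain} for $(\Lambda_*,\alpha)$ if
\begin{enumerate}
\item[(C1)] $|\xi_j-c(t_j)|\le\sqrt L$ for $1\le j\le n$;
\item[(C2)] $|\xi_{j+1}-\xi_j-D\tau_j|\le4\sigma^2$ for $1\le j<n$;
\item[(C3)] $\re\xi_1$ and $L-\re\xi_n$ are within $4\sigma^2$ of $(\sigma+R)\cos\alpha$.
\end{enumerate}
\end{defin}

\begin{lem}[Gluing]\label{lem:glue}
Let $|\alpha|\le\alpha_0$, let $\Lambda_*$ be a guide for $\alpha$, and let $L$ be large. Every chain for $(\Lambda_*,\alpha)$ carries an interface $\Gamma$ with contact angle $\alpha$. Its Hausdorff distance from $L\Lambda_*$ is $O(\sqrt L)$, and $v_1=V_*+O(L^{-1/2})$. The grains of the chain are pairwise disjoint, and the components touch them only at the contact points.
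\end{lem}

\begin{proof}
\emph{Step 1: the fixed point.} We shoot each component from one of its ends, aiming as if it were straight. The targets are $\zeta_j=\xi_{j+1}$ for $0\le j<n$, and $\zeta_n=\xi_n$. The unknowns are the points aimed at and the reference height. They range over the compact convex set
\[
\mathcal K=\bigl\{(z_0,\dots,z_n,\lambda):\ |z_j-\zeta_j|\le\rho,\ \ |\lambda-V_*L|\le L^{3/4}\bigr\},\qquad \rho=\sigma(R+2\sigma).
\]
Define real numbers $s_j,\beta_j,y_0,y_n$ by
\begin{align*}
z_0&=iy_0+(s_0+R)e^{i\alpha},\\
z_j&=\xi_j+(s_j+2R)e^{i\beta_j},\qquad s_j+2R=|z_j-\xi_j|\qquad(0<j<n),\\
z_n&=L+iy_n-(s_n+R)e^{-i\alpha}.
\end{align*}
By (C2), (C3) and \eqref{small},
\[
|s_j-\sigma|\le\frac{\rho+4\sigma^2}{\cos\alpha}=\sigma\,\frac{R+6\sigma}{\cos\alpha}\le\sigma\Bigl(R+\frac{7\sigma}{\delta}\Bigr)<\sigma ,
\]
so $0<s_j<2\sigma$. Let $\gamma_j$ be the solution of \eqref{ode} of length $s_j$ with the following data:
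\begin{itemize}
\item $\gamma_0$ starts at $iy_0$ with direction $\alpha$;
\item for $0<j<n$, $\gamma_j$ starts at $\xi_j+Re^{i(\beta_j-\alpha)}$ with direction $\beta_j$;
\item $\gamma_n$ ends at $L+iy_n$ with direction $-\alpha$.
\end{itemize}
Condition \eqref{young} holds at these prescribed ends. Let $F_j$ be the centre of the unique disc of radius $R$ for which it holds at the other end of $\gamma_j$. We want $F_j=\zeta_j$.

Each $\gamma_j$ lies within $O(1)$ of $\zeta_j$. So (C1) and the first property of a guide give $|\beta'|\le1/2$ for large $L$, and the tangent of $\gamma_j$ turns by at most $\sigma$. For $0<j<n$,
\[
F_j-z_j=R\bigl(e^{i(\beta_j-\alpha)}-e^{i\beta_j}\bigr)+\int_0^{s_j}\bigl(e^{i\beta(s)}-e^{i\beta_j}\bigr)ds+R\bigl(e^{i(\beta(s_j)+\alpha)}-e^{i\beta_j}\bigr),
\]
and therefore
\begin{equation}\label{miss}
|F_j-z_j|\le R|\alpha|+s_j^2/4+R(\sigma+|\alpha|)\le\rho .
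\end{equation}
The same estimate, without the first term, holds for $j=0$ and $j=n$.

Join consecutive components by segments. This gives a curve $\Gamma$ of length $O(L)$ from $x_1=0$ to $x_1=L$. By (C1), it has a parametrisation $\tilde c$ on $[0,\ell]$ with $\tilde c-c=O(\sqrt L)$. Since $\tilde c_1=c_1$ at both ends, integration by parts gives
\begin{equation}\label{area}
A(\Gamma)-V_*L^2=\int(\tilde c_2-c_2)\,d\tilde c_1-\int(\tilde c_1-c_1)\,dc_2=O(L^{3/2}).
\end{equation}
By \eqref{miss} and \eqref{area}, the continuous map
\[
z_j\mapsto\zeta_j+z_j-F_j\quad(0\le j\le n),\qquad \lambda\mapsto A(\Gamma)/L
\]
sends $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point. There $F_j=\zeta_j$ for all $j$ and $A(\Gamma)=\lambda L$, so all the equations for an interface hold. The stated estimates follow from $\tilde c-c=O(\sqrt L)$ and \eqref{area}.

\emph{Step 2: there are no intersections.} For $0<j<n$, both $z_j-\xi_j$ and $\xi_{j+1}-\xi_j$ are within $\rho+4\sigma^2\le6\sigma D$ of $D\tau_j$. So they make an angle less than $7\sigma$ with $\tau_j$, and all tangents of $\gamma_j$ make an angle less than $8\sigma$ with $\tau_j$. The latter also holds for $j=0$ and $j=n$, by the second property of a guide.

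Choose $r>0$, independent of $L$, so that $\tau$ turns by at most $\sigma$ on any interval of length $rL$. Since $\Lambda_*$ is simple, (C1) shows that components or grains with $|t_j-t_{j'}|>rL$ are at a distance of order $L$ from each other. It therefore suffices to consider a stretch of indices with all $t_j$ in one interval of length $rL$.

Let $e$ be a value of $\tau$ on that interval, and let $f(x)$ be the scalar product of $x$ and $e$. The tangents and the steps $\xi_{j+1}-\xi_j$ in the stretch make angles at most $10\sigma$ with $e$. Hence $f$ increases along each component. By \eqref{young} and \eqref{small}, $f(\mathbf N)>0$ at initial points and $f(\mathbf N)<0$ at final points, so
\[
f(\mbox{end of }\gamma_{j-1})<f(\xi_j)<f(\mbox{start of }\gamma_j).
\]
Thus $f$ increases strictly along this stretch of $\Gamma$, and $\Gamma$ is simple.

Next, $|\xi_{j+1}-\xi_j|\ge D-4\sigma^2>2R$, and so $f(\xi_{j+1})-f(\xi_j)>R$. It follows that the grains of the chain are disjoint, and that $\gamma_j$ can meet only those on which it starts or ends. It meets them only at the contact points: since $|\alpha|+\sigma<\pi/2$, it stays on the outer side of the tangent line to the grain at each contact point.

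Finally, $\Gamma$ stays in the container. On the stretch $t_j\le rL$, the tangents and steps make angles at most $\alpha_0+11\sigma$ with the horizontal, so they point to the right. Also $\re\xi_1>R$, by (C3) and \eqref{small}. Hence this stretch touches the left wall only at its initial point. The right wall is treated symmetrically. Otherwise $\Gamma$ is at a distance of order $L$ from the sides of the container.
\end{proof}

\section{The Probabilistic Analysis}\label{sec:prob}

\subsection{The regimes with $B\to\infty$ and $R\to0$}\label{sec:gravity}

One inequality serves for all sizes of the container, all liquid volumes and all contact angles.

\begin{thm}\label{thm:gravity}
Let $w=\max\{B^{-1/2},R\}$ and let $m\ge1$ be an integer. The probability that some interface contains a point with $|x_2-\lambda|>(28m+3)w$ is at most
\[
\nu L^2\,(2500\,\nu w^2)^m .
\]
\end{thm}

\begin{proof}
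Let $\Gamma$ be such an interface. It meets the line $x_2=\lambda$, because the area under it is $\lambda L$. So it has a subarc $\Gamma'$ in $\{|x_2-\lambda|\ge3w\}$ whose ends are more than $28mw$ apart.

By Lemma~\ref{lem:short}, a component that meets $\Gamma'$ has length at most $4\pi w$ and misses the line $x_2=\lambda$. In particular it is not all of $\Gamma$, so it has an end on a grain. Since $4\pi+1<14$, the discs of radius $14w$ about the centres cover $\Gamma'$.

As $\Gamma'$ is connected, its ends are linked by a sequence of distinct such discs, each meeting the next. This takes more than $m$ discs. Hence there are $m+1$ distinct centres with consecutive distances at most $28w$. The expected number of such sequences is at most
\[
(\nu L^2)^{m+1}\Bigl(\frac{\pi(28w)^2}{L^2}\Bigr)^m\le\nu L^2(2500\,\nu w^2)^m .
\]
\end{proof}

\begin{cor}
Fix $\nu$ and $h>0$, and let $w\to0$. If $\log L\ll w^{-1}\log(1/w)$, then the probability that some interface visits a grain with centre at distance at least $h$ from $x_2=\lambda$ tends to zero. If $L\ll w^{-2}$, then all interfaces lie in $|x_2-\lambda|\le59w$ with probability tending to one.
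\end{cor}

\begin{proof}
For the first assertion take $m=\lfloor h/(30w)\rfloor$, and note that a visited centre is within $w$ of the interface. For the second take $m=2$.
\end{proof}

Either assertion contains \cite[Theorem 3.10]{CCV}, together with its variant for $R\gtrsim B^{-1/2}$.

\subsection{The regime $L=a/B$ with $B\to0$}\label{sec:capillarity}

We use the class of curves introduced in \cite{CCV}.

\begin{defin}[Compatible curves]
Let $V\in(0,1)$ and $0<\varepsilon_0<\min\{V,1-V,1/(2a)\}$. A simple $C^1$ curve $\Lambda$ in $[0,1]\times[V-\varepsilon_0,V+\varepsilon_0]$ is \emph{compatible} with $(V,\varepsilon_0)$ if it runs from $x_1=0$ to $x_1=1$ and $A(\Lambda)=V$.
\end{defin}

Let $\alpha_{\max}(R)\in(0,\pi/2)$ be the value of $\alpha_0$ that gives equality in \eqref{hyp}. Then $\pi/2-\alpha_{\max}(R)=O(\sqrt R)$ as $R\to0$.

\begin{thm}\label{thm:main}
Let $B=a/L$ and $0<R<1/2$, and let $\Lambda$ be compatible with $(V,\varepsilon_0)$. Let $0<\alpha_0\le\alpha_{\max}(R)$ and $\nu_0=10^9/\cos^5\alpha_0$. There are $L_0$ and a function $\varepsilon(L)\to0$, with $B\ll\varepsilon(L)$, such that for all $\nu\ge\nu_0$ and $L\ge L_0$ the following holds on an event of probability at least $1-\varepsilon(L)$.

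For every $\alpha\in[-\alpha_0,\alpha_0]$ there is an interface $\Gamma$ with contact angle $\alpha$ such that the Hausdorff distance between $\Gamma/L$ and $\Lambda$ is at most $\varepsilon(L)$, and $|v_1-V|\le\varepsilon(L)$.
\end{thm}

\begin{rem}\label{rem:angle}
Theorem 3.12 of \cite{CCV} asserts the existence of such an interface with a contact angle $\alpha\in[-\pi/2,\alpha_{\max}(R)]$, for an unspecified $\alpha_{\max}(R)\ge0$ that tends to $\pi/2$ as $R\to0$. If this means some angle in the interval, it is contained in Theorem~\ref{thm:main}. If it means every angle, it fails at and near $-\pi/2$, as Appendix~\ref{app} shows. The lower end must then depend on $R$ as well. Theorem~\ref{thm:main} with $\alpha_0=\alpha_{\max}(R)$ is the corrected statement, and its gap of order $\sqrt R$ cannot be improved.
\end{rem}

In view of Lemma~\ref{lem:glue}, we only have to find a chain.

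\begin{lem}[Chains exist]\label{lem:perc}
Fix a guide $\Lambda_*$. For $\nu\ge\nu_0$, with probability $1-O(L\,2^{-\sqrt L})$, there are centres that form a chain for $(\Lambda_*,\alpha)$ for every $\alpha$ for which $\Lambda_*$ is a guide. The estimate is uniform in $\nu$.
\end{lem}

\begin{proof}
\emph{Boxes.} Let $\chi$ be a fixed smooth function of $t/\ell$, with values in $[0,1]$, equal to $1$ near both ends and supported where $\re\tau\ge3\delta/4$. Define
\[
v=\chi\,i+(1-\chi)\,i\tau,\qquad X(t,u)=c(t)+u\,v(t).
\]
Then $|v|\le1$ and $v'=O(1/L)$. On $u=0$, the Jacobian of $X$ is $\chi\re\tau+1-\chi\ge3\delta/4$. Up to dilation by $L$, the map $X$ does not depend on $L$. By the inverse function theorem and compactness, there is a constant $r'>0$ such that $X$ is injective on $[0,\ell]\times[0,r'L]$, with Jacobian at least $\delta/2$. For small $r'$ its image lies in the container, because $v$ is vertical near the ends.

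Let $K=\lceil\sqrt L\rceil$. For $1\le j\le n$ and $0\le k<K$, the boxes
\[
Q_{j,k}=X\bigl(\{|t-t_j|<\sigma^2/2,\ \ k\sigma^2<u<(k+1)\sigma^2\}\bigr)
\]
are disjoint and have area at least $\sigma^4\delta/2=5/\nu_0$. Call the site $(j,k)$ \emph{closed} if $Q_{j,k}$ contains no centre. Any $p$ given sites are all closed with probability at most
\begin{equation}\label{void}
\Bigl(1-\frac{5p}{\nu_0L^2}\Bigr)^{\nu L^2}\le e^{-5p}\le36^{-p}.
\end{equation}

\emph{Walks.} Consider walks in $\{1,\dots,n\}\times\{0,\dots,K\}$ that start anywhere in row $0$. A walk may step from any site $(j,k)$ to $(j\pm1,k-1)$, and from a closed site $(j,k)$ to $(j,k+1)$.

If some walk reaches row $K$, then a self-avoiding one does. It has $m\ge K$ steps, and at least $m/2$ of them go upwards from distinct closed sites. By \eqref{void}, this has probability at most
\[
\sum_{m\ge K}n\,3^m\,36^{-m/2}=2n\,2^{-K}.
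\]
Suppose that no walk reaches row $K$, and let $k_j$ be the highest row reached in column $j$. The site $(j,k_j)$ is not closed, or else a walk could go higher. The downward steps give $k_{j\pm1}\ge k_j-1$, so $|k_{j+1}-k_j|\le1$.

\emph{The chain.} Choose a centre $\xi_j\in Q_{j,k_j}$ for each $j$. Condition (C1) is clear. If $\xi_j=X(t,u)$ and $\xi_{j+1}=X(t',u')$, then
\[
\xi_{j+1}-\xi_j=(t'-t)\tau_j+(u'-u)v(t')+o(1).
\]
Here $|t'-t-D|\le\sigma^2+o(1)$ and $|u'-u|\le2\sigma^2$, which gives (C2). Since $v$ is vertical near the ends, $\re\xi_1=t\re\tau_0+o(1)$, where $|t-\sigma-R|<\sigma^2/2$ and $|\re\tau_0-\cos\alpha|\le\sigma^2$. The same computation applies at the right wall, and (C3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first approximate $\Lambda$ by guides, given $|\alpha|\le\alpha_0$. Compress $\Lambda$ slightly towards the line $x_1=1/2$ and connect its ends to the sides by horizontal segments. The result is still simple. Approximate it uniformly by a smooth, regular, simple curve, and bend two short end pieces to the directions $e^{i\alpha}$ and $e^{-i\alpha}$.

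This gives curves $\Lambda_*$ arbitrarily close to $\Lambda$, uniformly up to reparametrisation. Since $\Lambda$ has measure zero, their areas $V_*$ tend to $V$. Since $a\varepsilon_0<1/2$, they are eventually guides for $\alpha$, and indeed for all angles within $\sigma^2$ of $\alpha$.

Fix an integer $k\ge1$. Finitely many guides serve all $\alpha\in[-\alpha_0,\alpha_0]$, and we may take each within $1/(2k)$ of $\Lambda$ both in distance and in area. Apply Lemmas~\ref{lem:perc} and \ref{lem:glue} to each of them. We obtain $L_k$ such that the conclusion holds with $1/k$ in place of $\varepsilon(L)$, for all $L\ge L_k$ and $\nu\ge\nu_0$. We may take $L_k$ strictly increasing, with $L_k\ge k^2$. Set $L_0=L_1$, and $\varepsilon(L)=1/k$ for $L_k\le L<L_{k+1}$. Then $\varepsilon(L)\to0$ and $\varepsilon(L)\ge L^{-1/2}\gg B$.
\end{proof}

\appendix
\section{Nearly tangential contact}\label{app}

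Let $\Lambda$ be the segment from $(0,V-\varepsilon_0)$ to $(1,V+\varepsilon_0)$, which is compatible. Put $\kappa=a\varepsilon_0<1/2$, and let
\[
\alpha=-\pi/2+\theta,\qquad 0\le\theta\le\sqrt{\kappa R}.
\]
We show that there is no sequence of interfaces with this contact angle for which $L\to\infty$, $\Gamma/L\to\Lambda$ and $v_1\to V$, whatever the positions of the grains.

Such an interface would start at height $(V-\varepsilon_0+o(1))L$, so $\beta'=-\kappa+o(1)$ within any bounded distance of its initial point. If $\theta=0$, then $\gamma_0$ starts vertically downwards and turns clockwise, so it leaves the container at once. This case does not involve the sign convention at final points.

If $\theta>0$, then $\gamma_0$ follows a circle of radius $1/\kappa$, with error $o(1)$ in position and direction. This circle moves at most $(1-\cos\theta)/\kappa$ away from the wall, and exits the container with direction $-\pi/2-\theta$. So $\gamma_0$ must end on a grain, at a point $x$ where $|\beta+\pi/2|\le\theta+o(1)$. By \eqref{young}, the centre of that grain is $x+Re^{i(\beta+\alpha)}$. Its abscissa is at most
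\[
\frac{1-\cos\theta}{\kappa}-R\cos2\theta+o(1)\le R\Bigl(\frac12-\cos1\Bigr)+o(1)<0,
\]
where we used $\theta<1/2$. This is impossible, because all centres lie in the container.

\end{document}
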